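\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Note on rounding fractional covers: a proof by vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Dubroff, Kahn and Park, which establishes Talagrand's conjecture on expectation thresholds for fractional covers supported on sets of bounded size. The integral cover is defined explicitly from a single random set, and is verified by deleting vertices of low degree. No result on selector processes is needed.
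\end{abstract}

\maketitle

\section{Introduction}

This note gives a self-contained proof, less than a page long, of the main result of Dubroff, Kahn and Park \cite{DKP} (Theorem~\ref{main} below). We begin with the terminology.

Throughout, $V$ is a finite set and $\cF\subseteq 2^V$ is \emph{increasing}, that is, closed under taking supersets. A family $\cG\subseteq 2^V$ \emph{covers} $\cF$ if each member of $\cF$ contains a member of $\cG$. We call $\cF$ \emph{$p$-small} if it has a cover $\cG$ with
\[
c_p(\cG):=\sum_{T\in\cG}p^{|T|}\le 1/2,
\]
and \emph{weakly $p$-small} if some $\lambda:2^V\to[0,\infty)$ satisfies
\begin{equation}\label{frac}
\sum_{S\subseteq I}\lambda_S\ge 1\quad\text{for all } I\in\cF,
\qquad\text{and}\qquad
\sum_{S}\lambda_S\,p^{|S|}\le 1/2.
\end{equation}
When $\lambda$ can be chosen to vanish on all sets with more than $r$ elements, $\cF$ is \emph{weakly $(p,r)$-small}. The \emph{expectation threshold} $q(\cF)$ and the \emph{fractional expectation threshold} $q_f(\cF)$ are the largest $p$ for which $\cF$ is, respectively, $p$-small and weakly $p$-small.

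Clearly $q(\cF)\le q_f(\cF)$. Talagrand \cite[Conjecture 6.3]{Tal} proposed a converse.

\begin{conj}\label{conj}
For some absolute constant $L$, every increasing $\cF$ has $q_f(\cF)\le L\,q(\cF)$.
\end{conj}

Our subject is the version in which $\lambda$ is supported on sets of bounded size and the constant may depend on the bound. It was proved for singletons by Talagrand \cite{Tal}, for pairs by Frankston, Kahn and Park \cite{FKP}, and in general in \cite[Theorem 1.2]{DKP}.

\begin{thm}\label{main}
For each positive integer $r$ there is a $J$ such that every weakly $(Jp,r)$-small family is $p$-small. In fact $J=80r$ suffices.
\end{thm}

The proof in \cite{DKP} gives $J=O(r^3)$, with a remark that $O(r^2)$ is possible. It rests on an extension of a lemma of Bednorz, Martynek and Meller \cite{BMM}, itself a quantitative form of the selector process theorem of Park and Pham \cite{PP}. Independently, Pham \cite{Pham} obtained $J=O(\log(2r))$ from a sharp selector theorem. Conjecture~\ref{conj} has since been proved by OpenAI \cite{OAI}, using a multiscale selector estimate, and Fischer and Person \cite{FP} have reworked that proof to get $L=34$. These last three papers give better bounds than ours; what is offered here is a simpler argument.

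We keep one idea from this line of work, which goes back to \cite{ALWZ,FKNP} and was applied to covers in \cite{PP}: build a cover from sets $T$ disjoint from a random set $W$, and estimate its cost by counting the possibilities for $T$ given $W\cup T$. For this one wants $T$ to lie among $O(|T|)$ identifiable vertices. In the proofs above these are the heaviest vertices of some member of $\cF$. (The closest to ours in this respect is \cite{FP}, which ranks the vertices of each member by weighted degree; the same degrees appear as weights in \cite{DKP}.) One must then arrange that a suitable member can be recovered from the data, and this is the role of minimum fragments and of the accompanying truncations or allowances.

The new point is to rank vertices by their degrees \emph{in $W\cup T$ itself}. Then there is nothing to recover, and we may simply take for our cover all $T$ that consist of high-ranking vertices. That these sets do cover $\cF$ follows from the familiar device of repeatedly removing a vertex of low degree, since degrees can only fall as vertices are removed.

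\section{Proof of Theorem~\ref{main}}

Set $k=4r$ and $J=20k=80r$. Let $\lambda$ be supported on sets of size at most $r$ and satisfy \eqref{frac} at density $Jp$. If $\cF$ is empty or $p=0$, then $\cG=\cF$ is a cover of cost $0$. So we assume otherwise, in which case \eqref{frac} forces $0<Jp<1$.

For $Y\subseteq V$ and $v\in V$, define the \emph{weight} of $Y$ and the \emph{degree} of $v$ in $Y$ by
\[
f(Y)=\sum_{S\subseteq Y}\lambda_S,
\qquad
d_Y(v)=\sum_{S:\,v\in S\subseteq Y}\lambda_S .
\]
Let $D_1(Y)\ge D_2(Y)\ge\cdots$ be the numbers $d_Y(v)$, $v\in V$, in nonincreasing order, followed by zeros. Each $d_Y(v)$ is nondecreasing in $Y$, and hence so is each $D_j(Y)$. Also,
\begin{equation}\label{degsum}
\sum_{j\ge1}D_j(Y)=\sum_{S\subseteq Y}|S|\lambda_S\le r f(Y).
\end{equation}

Call a nonempty $T\subseteq Y$ \emph{heavy in $Y$} if $d_Y(v)>D_{k|T|}(Y)$ for every $v\in T$. Our cover will be
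\[
\cG(W)=\{T\subseteq V\setminus W:\ T\text{ is heavy in }W\cup T\},
\]
with $W$ supplied by the following observation.

\begin{obs}\label{cheap}
Some $W\subseteq V$ has $f(W)<3/4$ and $c_p(\cG(W))\le 1/2$.
\end{obs}

\begin{proof}
Let $W$ contain each vertex independently with probability $Jp$. Then $\E f(W)\le 1/2$ by \eqref{frac}, and for any $T\subseteq Y\subseteq V$,
\[
\pr(W=Y\setminus T)\le (Jp)^{-|T|}\,\pr(W=Y).
\]
Fewer than $kt$ vertices have $d_Y(v)>D_{kt}(Y)$, so at most $\binom{kt}{t}\le(ek)^t$ sets of size $t$ are heavy in $Y$. Summing over the possible values $Y$ of $W\cup T$, and using $ek/J=e/20<1/7$, we get
\[
\E\,c_p(\cG(W))
=\sum_{Y}\ \sum_{T\text{ heavy in }Y}\pr(W=Y\setminus T)\,p^{|T|}
\le\sum_Y\pr(W=Y)\sum_{t\ge1}\Big(\frac{ek}{J}\Big)^{t}<\frac16 .
\]
By Markov's inequality, $\pr(f(W)\ge 3/4)\le 2/3$ and $\pr(c_p(\cG(W))>1/2)<1/3$, so some $W$ avoids both events.
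\end{proof}

The theorem now follows from the next claim, which involves no randomness.

\begin{claim}\label{cover}
If $f(W)<3/4$, then $\cG(W)$ covers $\cF$.
\end{claim}

\begin{proof}
Suppose $I\in\cF$ contains no member of $\cG(W)$, and put $Z=W\cup I$. Starting from $T=I\setminus W$, we delete the vertices of $T$ one at a time. When $t\ge1$ vertices remain, $T$ is not heavy in $W\cup T$, so some $v\in T$ has
\[
d_{W\cup T}(v)\le D_{kt}(W\cup T)\le D_{kt}(Z).
\]
Delete this $v$, which lowers $f(W\cup T)$ by exactly $d_{W\cup T}(v)$. The process takes $W\cup T$ from $Z$ to $W$, and each value of $t$ occurs at most once. Therefore
\[
f(Z)-f(W)\le\sum_{t\ge1}D_{kt}(Z)\le\frac1k\sum_{j\ge1}D_j(Z)\le\frac{f(Z)}{4},
\]
where the second inequality holds because $D_{kt}(Z)$ is the smallest of the $k$ numbers $D_{k(t-1)+1}(Z),\dots,D_{kt}(Z)$, and the third is \eqref{degsum}. But $f(Z)\ge f(I)\ge1$ by \eqref{frac}, so $f(W)\ge 3/4$, a contradiction.
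\end{proof}

\begin{thebibliography}{99}

\bibitem{ALWZ}
R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. \textbf{194} (2021), 795--815.

\bibitem{BMM}
W.~Bednorz, R.~Martynek and R.~Meller, \emph{The suprema of selector processes with the application to positive infinitely divisible processes}, arXiv:2212.14636.

\bibitem{DKP}
Q.~Dubroff, J.~Kahn and J.~Park, \emph{Note on a conjecture of Talagrand: expectation thresholds vs.\ fractional expectation thresholds}, arXiv:2412.00917.

\bibitem{FP}
T.~Fischer and Y.~Person, \emph{Fractional vs.\ expectation thresholds: an exposition of a variation of OpenAI's proof of Talagrand's conjecture}, arXiv:2612.46441.

\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

\bibitem{FKP}
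K.~Frankston, J.~Kahn and J.~Park, \emph{On a problem of M.~Talagrand}, Random Structures Algorithms \textbf{61} (2022), 710--723.

\bibitem{OAI}
OpenAI, \emph{Integral and fractional expectation thresholds are equivalent}, preprint dated September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{PP}
J.~Park and H.~T.~Pham, \emph{On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes}, Ann. of Math. \textbf{199} (2024), 1293--1321.

\bibitem{Pham}
H.~T.~Pham, \emph{A sharp version of Talagrand's selector process conjecture, with applications to rounding fractional covers and Bernoulli Sudakov minoration}, arXiv:2412.03540.

\bibitem{Tal}
M.~Talagrand, \emph{Are many small sets explicitly small?}, Proceedings of the 42nd ACM Symposium on Theory of Computing, ACM, New York, 2010, 13--36.

\end{thebibliography}

\end{document}
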